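\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\qed{\hspace*{\fill} $\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\it Proof. }}{\qed}
\newenvironment{proofof}[1]{\noindent{\it Proof of #1. }}{\qed}

\newcommand\Pm{\mathcal{P}}
\newcommand\Q{\mathcal{Q}}
\newcommand\wrow{{\mbox{\sl row}}}
\newcommand\rest{{\restriction}}

\title{A Simple Almost Cubic Lower Bound for Boolean Matrix Multiplication in the Row-Union Model with Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Das, Kouck\'y and Saks (2018) introduced a model of combinatorial algorithms for Boolean matrix multiplication in which rows are cut into pieces, combined by unions and concatenated. They proved a lower bound of $\Omega(n^{7/3}/2^{O(\sqrt{\log n})})$ on its cost. We give a short, self-contained proof of the stronger bound $\Omega(n^3/\log^4 n)$, which is optimal up to a factor of $O(\log^2 n)$. The bound holds even when the three operations are mixed in any order, a case they left open. In place of Ruzsa--Szemer\'edi graphs we use a matrix in which every long piece of a union of rows reveals where it lies and which output rows can use it.
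\end{abstract}

\section{Introduction}

Boolean matrix multiplication (BMM) asks, for a graph with three layers $A,B,C$, which pairs in $A\times C$ are linked by a path through $B$. If $\Pm$ and $\Q$ are the adjacency matrices between consecutive layers, then each row of the answer $\Pm\times\Q$ is the bit-wise OR, or {\em union}, of the rows of $\Q$ selected by the corresponding row of $\Pm$.

Algebraic algorithms, beginning with Strassen's \cite{Strassen69}, solve the problem in truly subcubic time. Algorithms that work directly with the graph have so far saved less. The Four Russians Algorithm \cite{ADKF70} takes time $O(n^3/\log^2 n)$, and further powers of the logarithm were gained in \cite{BW12,Chan15,Yu15}. Abboud, Fischer, Kelley, Lovett and Meka \cite{AFKLM24} reached $n^3/2^{\Omega((\log n)^{1/7})}$, and a recent preprint of Cui, Liu and Woodruff \cite{CLW26} gives $n^3/2^{\Omega(\sqrt{\log n})}$.

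Lower bounds for such ``combinatorial'' algorithms require a formal model. This paper concerns the model of Das, Kouck\'y and Saks \cite{DKS18}. We show that on a different hard instance their main theorem, in a stronger form, follows from one counting argument. The only earlier proof of that theorem known to us is the original one.

\subsection{Combinatorial models}

Angluin \cite{Angluin76} considered algorithms that only take unions of whole rows, and showed that they need $\Omega(n^2/\log n)$ unions. The first model of \cite{DKS18} refines the cost. A union costs the number of ones in its sparser operand, and repeating a union of the same two vectors costs just one unit. The lower bound proved there is $\Omega(n^3/2^{O(\sqrt{\log n})})$. We obtain the following.

\begin{theorem}[Informal statement]
With unions of whole rows and repetitions at unit cost, BMM has cost $\Omega(n^3/\log^2 n)$.
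\end{theorem}

The second model of \cite{DKS18} can also cut a contiguous piece out of a row and concatenate two pieces, each at unit cost. As noted there, this suffices to implement the Four Russians Algorithm at cost $O(n^3/\log^2 n)$. The main theorem of \cite{DKS18} is a lower bound of $\Omega(n^{7/3}/2^{O(\sqrt{\log n})})$ for computations that perform the partitions first and the concatenations last. Without this restriction, the authors could not exclude that quadratic cost always suffices. Our main result raises the exponent to $3$ and removes the restriction.

\begin{theorem}[Informal statement]
With partitions, unions and concatenations in any order, and repetitions at unit cost, BMM has cost $\Omega(n^3/\log^4 n)$.
\end{theorem}

In particular, the model cannot simulate the algorithms of \cite{AFKLM24,CLW26} with polylogarithmic overhead. The theorem should be read as a limitation of this model. Our matrix $\Q$ has only $O(\log^2 n)$ distinct columns, so an ordinary program can compute the product in nearly quadratic time. The model, however, requires each selected row of $\Q$ to enter the union in every column, whether or not it changes the result. Our proof and that of \cite{DKS18} both use this requirement.

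\subsection{Our techniques}

The difficulty is that unions of different rows, taken on different intervals of columns, may involve the same vectors and so be paid for only once. Das, Kouck\'y and Saks bound the number of such coincidences in a randomly sparsified graph derived from the construction of Ruzsa and Szemer\'edi. They establish three properties of this graph (diversity, unhelpfulness and limited reuse), the last by a union bound over circuits. They then combine these with a trimming of circuits, a density lemma and several rounds of pruning.

We instead design $\Q$ so that coincidences do no harm. Each vertex of $A\cup B$ gets a label of $O(\log^2 n)$ bits, and $a$ is adjacent to $b$ when their labels are disjoint. The row $\Q_b$ repeats the label of $b$, and each copy is preceded by a run of ones and a serial number. Unions preserve this format. Hence a long piece of a union is dense, shows its own position, and shows which vertices of $A$ can use it. Short pieces need no analysis, since the unit cost of a gate already pays for them up to a polylogarithmic factor.

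The tools we use are known. Random disjointness graphs without bicliques are due to Katz \cite{Katz12}. Jukna and Sergeev \cite[\S5.6]{JS13} adapted his method to separate the OR-complexity of a matrix from that of its complement, and Lemma~\ref{l-labels} is a version of that construction. Charging an edge of a biclique-free graph to a gate at which a size threshold is crossed is the classical argument for Boolean sums of Nechiporuk, Mehlhorn and Pippenger \cite{Nechiporuk69,Mehlhorn79,Pippenger80}. Such thresholds also appear in \cite{DKS18}, where the absence of bicliques is called diversity. Marking blocks by a reserved prefix is a standard synchronization device \cite{Gilbert60}. Our contribution is the matrix $\Q$, which lets the classical argument count distinct unions of vectors as well as gates. Everything we need is proved below.

\section{Notation and preliminaries}

Logarithms are to base two. We write $|v|$ for the number of ones in a binary vector $v$, and $v\rest_K$ for its restriction to an interval $K$ of coordinates. The restriction is just a string of $|K|$ bits and carries no record of $K$. Two vectors are {\em disjoint} if no coordinate is one in both. Throughout, $n$ is a large enough integer and
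\[
t=\lceil\log n\rceil,\qquad d=4t^2,\qquad h=d+t+2 .
\]

\subsection{Matrices}

Let $|A|=n$, $|B|=\lfloor n/3\rfloor$ and $C=\{1,\dots,n\}$. (The size of $B$ is chosen only to match \cite{DKS18}.) We consider binary matrices $\Pm$ and $\Q$ indexed by $A\times B$ and $B\times C$. Edges and degrees always refer to the bipartite graph of $\Pm$. For $a\in A$, let $\Gamma(a)\subseteq B$ be its neighborhood. For a nonempty $S\subseteq B$, let
\[
\wrow(\Q_S)=\bigvee_{b\in S}\Q_b
\qquad\mbox{and}\qquad
N(S)=\{a\in A:\ S\subseteq\Gamma(a)\},
\]
where $\Q_b$ is the row of $\Q$ indexed by $b$. Thus $N(S)$ is the set of common neighbors of $S$.

\subsection{Model}

We recall the model of \cite{DKS18}.

\smallskip
\noindent{\bf Circuit.}
We work with acyclic circuits in which every gate outputs a triple $(S,K,v)$. Here $S\subseteq B$ is nonempty, $K\subseteq C$ is an interval, and $v=\wrow(\Q_S)\rest_K$. Since $v$ is given by $S$ and $K$, we describe the gates by their effect on these two.
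\begin{itemize}
\item An {\em input gate} outputs $(\{b\},C)$ for some $b\in B$.
\item A {\em partition gate} turns $(S,K)$ into $(S,K')$ for an interval $K'\subseteq K$.
\item A {\em union gate} turns $(S_1,K)$ and $(S_2,K)$ into $(S_1\cup S_2,K)$.
\item A {\em concatenation gate} turns $(S,K_1)$ and $(S,K_2)$ into $(S,K_1\cup K_2)$, provided that $K_1\cup K_2$ is an interval.
\end{itemize}

\noindent{\bf Witness.}
Such a circuit is a {\em witness} for $\Pm\times\Q$ if for every $a\in A$ with $\Gamma(a)\ne\emptyset$, some gate has $S=\Gamma(a)$ and $K=C$. The {\em correct witnesses} of \cite{DKS18} must in addition be {\em structured}: along every path, partitions precede unions and both precede concatenations. We do not assume this, so our bounds apply in particular to all correct witnesses.

\smallskip
\noindent{\bf Cost.}
The {\em row-class} of a union gate with input vectors $v_1,v_2$ is the set $\{v_1,v_2,v_1\vee v_2\}$. The cost of a row-class is the least number of ones in any of its members. The {\em cost of a witness} is its number of gates plus the sum of the costs of its distinct row-classes. A row-class is counted once even if it occurs on several different intervals.

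\subsection{Disjointness graphs}

Given {\em labels} $x_a,y_b\in\{0,1\}^d$ for $a\in A$ and $b\in B$, their {\em disjointness graph} joins $a$ to $b$ when $x_a$ and $y_b$ are disjoint. By a {\em biclique} we mean $t$ vertices of $A$ and $t$ vertices of $B$ with all $t^2$ edges between them present.

\begin{lemma}\label{l-labels}
There are labels whose disjointness graph has at least $n^2/200$ edges and no biclique.
\end{lemma}

\begin{proof}
Set each bit of each label to one independently with probability $1/t$. Fix $t$ vertices on each side. They form a biclique exactly when the union of their $x$-labels is disjoint from the union of their $y$-labels. A given coordinate is one in both unions with probability $(1-(1-1/t)^t)^2\ge(1-1/e)^2>1/3$. So a biclique exists with probability at most
\[
n^{2t}\,(2/3)^{4t^2}\le(64/81)^{t^2}=o(1).
\]
The expected number of edges is $|A||B|(1-1/t^2)^{4t^2}=(1-o(1))\,n^2/(3e^4)$, and outcomes with a biclique contribute only $o(n^2)$ to it. Since $3e^4<200$, some outcome without a biclique has at least $n^2/200$ edges.
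\end{proof}

We fix such labels and let $\Pm$ be the adjacency matrix of their graph. Write $y_S=\bigvee_{b\in S}y_b$. A vertex $a$ lies in $N(S)$ if and only if $x_a$ is disjoint from $y_S$. Hence $y_S$ determines $N(S)$.

\subsection{Self-locating rows}

For $0\le j<n$, let $\langle j\rangle$ be the $t$-bit binary representation of $j$. For $y\in\{0,1\}^d$, define the {\em block}
\[
\sigma_j(y)\;=\;\underbrace{1\,1\cdots1}_{h\ \rm bits}\ \underbrace{0\ \langle j\rangle\ y\ 0}_{h\ \rm bits}\,.
\]
We call its first half the {\em header}. Let the row $\Q_b$ consist of the first $n$ bits of $\sigma_0(y_b)\,\sigma_1(y_b)\,\sigma_2(y_b)\cdots$. All rows agree outside the labels. So for nonempty $S$, the vector $\wrow(\Q_S)$ consists of the first $n$ bits of $\sigma_0(y_S)\,\sigma_1(y_S)\,\sigma_2(y_S)\cdots$.

We call an interval $K\subseteq C$ {\em long} if $|K|\ge4h$, and {\em short} otherwise.

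\begin{lemma}\label{l-decode}
Let $v=\wrow(\Q_S)\rest_K$, where $S$ is nonempty and $K$ is long. Then $|v|\ge|K|/4$, and the string $v$ determines both $K$ and $N(S)$.
\end{lemma}

\begin{proof}
Among any $2h$ consecutive columns, $h$ belong to headers. Hence $|v|\ge h\lfloor|K|/(2h)\rfloor\ge|K|/4$.

If $h$ consecutive columns meet the second half of a block, they include its first or last bit, and both of these are zero. So every occurrence of $1^h$ is a header. Some block starts within the first $2h$ positions of $v$, and it lies entirely in $v$ because $K$ is long. We find this block by locating the first occurrence of $1^h$ in $v$, and we read $j$ and $y_S$ from it. The vector $y_S$ gives $N(S)$. If $p$ bits of $v$ precede the block, then $K$ starts at column $2hj+1-p$, and its size is the length of $v$.
\end{proof}

For the rest of the paper, $\Pm$ and $\Q$ are the matrices just defined.

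\section{Union circuits}

We begin with the bound for unions of whole rows.

\begin{theorem}\label{t-union}
Every witness for $\Pm\times\Q$ that has only input and union gates has cost $\Omega(n^3/\log^2 n)$.
\end{theorem}

It follows from the next lemma, which holds for all witnesses and will give the main theorem as well.

\begin{lemma}\label{l-count}
Consider any witness for $\Pm\times\Q$. Let $s$ be the number of its union gates whose interval is short, and let $w$ be the sum of the costs of its distinct row-classes. Then
\[
hs+w\ \ge\ \frac{n^3}{2000\,t^2}.
\]
\end{lemma}

\begin{proof}
Let $E$ be the set of edges $(a,b)$ both of whose endpoints have degree at least $t$. Then $|E|\ge n^2/200-2nt\ge n^2/250$. Call a set $S\subseteq B$ {\em popular} if $|N(S)|\ge t$. For $(a,b)\in E$, the set $\{b\}$ is popular. The set $\Gamma(a)$ is not, as it has at least $t$ elements and there is no biclique. We will count the triples $(a,b,c)$ with $(a,b)\in E$ and $c\in C$.

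\smallskip
\noindent{\bf Assigning types.}
Given such a triple, start at a gate with $S=\Gamma(a)$ and $K=C$, and walk backwards through the circuit while maintaining
\[
b\in S\subseteq\Gamma(a)\qquad\mbox{and}\qquad c\in K .
\]
At a union gate, move to a predecessor whose set contains $b$. At a concatenation gate, move to one whose interval contains $c$. At a partition gate, move to the only predecessor. The walk ends at an input gate, whose set must be $\{b\}$.

Some step of the walk therefore leads from an unpopular set to a popular one. Take the first such step. Only union gates change the set, so the step goes from a union gate with output $(S,K,v)$ to one of its inputs $(S',K,v')$. We call $(K,N(S),N(S'))$ the {\em type} of the triple $(a,b,c)$.

At most $t^2|K|$ triples have this type. Indeed, $c$ lies in $K$, and $a$ lies in $N(S)$, which has fewer than $t$ elements. The vertex $b$ is adjacent to all of $N(S')$, which has at least $t$ elements. As there is no biclique, this leaves fewer than $t$ choices for $b$.

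\smallskip
\noindent{\bf Short intervals.}
A union gate gives rise to at most two types, one for each input. So at most $2s\cdot t^2\cdot4h$ triples have a type with a short interval.

\smallskip
\noindent{\bf Long intervals.}
If $K$ is long, then by Lemma~\ref{l-decode} the vectors $v$ and $v'$ determine the type, and $v\ne v'$ because $N(S)\ne N(S')$. Both vectors belong to the row-class of the gate, and $v$ is the union of all members of that class. Hence all the gates of one row-class together give rise to at most two types. By Lemma~\ref{l-decode} again, $|K|$ is at most four times the cost of the class. Summing over the classes, at most $2t^2\cdot4w$ triples have a type with a long interval.

\smallskip
Altogether $n^3/250\le n|E|\le8t^2(hs+w)$, as required.
\end{proof}

\begin{proofof}{Theorem \ref{t-union}}
Every gate has the interval $C$, which is long. Thus $s=0$, and Lemma~\ref{l-count} gives $w\ge n^3/(2000\,t^2)$.
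\end{proofof}

\section{Circuits with partitions}

We now obtain the main result.

\begin{theorem}\label{t-main}
For every large enough $n$, the matrices $\Pm\in\{0,1\}^{n\times\lfloor n/3\rfloor}$ and $\Q\in\{0,1\}^{\lfloor n/3\rfloor\times n}$ constructed above have the property that every witness for $\Pm\times\Q$, structured or not, has cost $\Omega(n^3/\log^4 n)$.
\end{theorem}

\begin{proof}
Let $s$ and $w$ be as in Lemma~\ref{l-count}. The cost of the witness is at least
\[
s+w\ \ge\ \frac{hs+w}{h}\ \ge\ \frac{n^3}{2000\,h\,t^2},
\]
and $ht^2=O(\log^4 n)$.
\end{proof}

In particular, every correct witness for $\Pm\times\Q$ has cost $\Omega(n^{7/3}/2^{O(\sqrt{\log n})})$, which is the main theorem of \cite{DKS18}.

\end{document}
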